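\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\MA}{{\rm MA}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Uniqueness of K\"ahler-Ricci flow limits]{A short proof of the uniqueness of K\"ahler-Ricci flow limits on a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the K\"ahler-Ricci flow on a Fano manifold converges to a singular K\"ahler-Ricci soliton which depends neither on the sequence of times nor on the initial metric. This was proved by Wang-Zhu when the limit has a reductive automorphism group, and by Han-Li in general. Our proof covers the general case without K-stability or birational geometry. It rests on one growth estimate for holomorphic sections, which comes from convexity in the space of K\"ahler potentials. As an application, we recover Wang-Zhu's theorem on jumping complex structures, again without reductivity.
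\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

On a Fano manifold $(M,J)$ of dimension $n$, the normalized K\"ahler-Ricci (KR) flow
\begin{align}\label{flow}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\omega_t,\qquad \omega_0\in 2\pi c_1(M,J),
\end{align}
exists for all $t\ge0$ \cite{Ca}. Every sequence of times $t_i\to\infty$ has a subsequence along which $(M,\omega_t)$ converges to a singular KR soliton on a $\mathbb Q$-Fano variety.\footnote{A $\mathbb Q$-Fano variety is always normal with klt singularities.} This is the Hamilton-Tian conjecture. It was proved by Tian-Zhang for $n\le3$ \cite{TZh}, and by Chen-Wang \cite{CW}, Bamler \cite{Ba} and Wang-Zhu \cite{WZ1} in general. The purpose of this paper is to give a short proof that the limit is determined by $(M,J)$.

\begin{theo}\label{main}
For each Fano manifold $(M,J)$ there is a $\mathbb Q$-Fano variety $X$ with a singular KR soliton $\omega_X$ such that the following holds. For every initial metric in $2\pi c_1(M,J)$, the flow \eqref{flow} converges as $t\to\infty$ to $(\Reg(X),\omega_X)$ locally smoothly in the Cheeger-Gromov sense, and to the completion of $(\Reg(X),\omega_X)$ in the Gromov-Hausdorff sense. Every sequential limit of \eqref{flow} is isomorphic to $(X,\omega_X)$.
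\end{theo}

For a fixed initial metric, uniqueness of the limit is due to Chen-Sun-Wang \cite{CSW}. Wang-Zhu \cite[Theorem 0.2]{WZ2} proved Theorem \ref{main} assuming that $\Aut_0$ of one limit is reductive. They use the degeneration constructed in \cite{CSW}, the computation of the limiting entropy by Dervan-Sz\'ekelyhidi \cite{DeS}, the K-polystability of solitons, and a comparison between the Gromov-Hausdorff and Chow topologies. Han-Li \cite{HL1} proved the general case. Starting from \cite{CSW,DeS}, they show by non-Archimedean methods and the minimal model program that both steps of the degeneration are unique; see also \cite{BLXZ}. When the limit is a smooth K\"ahler-Einstein manifold, finer asymptotics were recently obtained by Lam \cite{La}.

Our argument also gives the other main theorem of \cite{WZ2}, which concerns the following notion.

\begin{defi}
A compact complex manifold $(M',J')$ is a canonical smooth deformation of $(M,J)$ if, for some K\"ahler metrics $\omega_i\in2\pi c_1(M,J)$ and diffeomorphisms $\Psi_i:M'\to M$, the pairs $(\Psi_i^*J,\Psi_i^*\omega_i)$ converge smoothly to a K\"ahler structure $(J',\omega')$.
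\end{defi}

\begin{theo}\label{jump}
Let $(M',J')$ be a canonical smooth deformation of $(M,J)$. Suppose that it carries a KR soliton $\omega_{KR}$ whose Perelman entropy satisfies
\begin{align}\label{max}
\lambda(\omega_{KR})=\sup\{\lambda(\omega)\mid\omega\in2\pi c_1(M,J)\}.
\end{align}
Then every flow \eqref{flow} on $(M,J)$ converges smoothly, modulo diffeomorphisms, to $(M',J',\omega_{KR})$.
\end{theo}

\begin{cor}\label{orbit}
Any two KR solitons which satisfy \eqref{max} and live on canonical smooth deformations of $(M,J)$ are biholomorphically isometric.
\end{cor}

These are Theorem 0.4 and Corollary 0.5 of \cite{WZ2} without the reductivity assumptions.

What is new here is the proof, and specifically Proposition \ref{growth}. By comparing a flow with a geodesic and looking at their midpoint, we show that a single filtration of $H^0(M,-lK_M)$ controls the growth of sections along all flows at once. Consequently all limits lie in the closure of one orbit of one reductive group. The lack of a common group is the obstacle identified in \cite{WZ2} to using the method of \cite{CSW} for varying initial metrics.

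The other ideas come from earlier work. Joining two initial metrics by a path is the strategy of \cite{TZ2,TZZZ,WZ2}. Bounding the $H$-functional from below by Berndtsson's convexity goes back to He \cite{He} and \cite{DeS}, and flows are compared with geodesics in \cite{DH,Hi}. Our midpoint argument is a finite-time analytic counterpart of the convexity used for filtrations in \cite{HL1,BLXZ}. The countability of soliton vector fields, the projection to a weight space, and the use of a slice at a point with smallest stabilizer are taken from Donaldson-Sun \cite{DoS} and \cite{CSW}. We include proofs of these steps.

Besides Perelman's estimates, we quote three groups of results. They are the compactness theorem for KR flows (Theorem \ref{compact}), the basic properties of solitons on a fixed variety (Theorem \ref{bw}), and the standard properties (G1)--(G4) of geodesics on $M$. None of them compares different limits of the flow.

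In Section 1, we recall the compactness theorem and attach to each limit a Chow point and a Hermitian matrix. Section 2 contains the growth estimate. In Section 3, we deduce that a connected set of limits is a point. The two theorems are proved in Section 4. An appendix relates Perelman's entropy to the $H$-functional, and is needed only for Theorem \ref{jump}.

\section{Local limits of KR flows}

\subsection{Notation and known results}

Let $\mathcal H$ be the space of smooth positively curved metrics $\phi$ on $-K_M$. We use additive notation, so $\omega_\phi=\ddb\phi$ and $e^{-\phi}$ is a volume form. Put
$$\MA(\phi)=\frac{\omega_\phi^n}{\int_M\omega_\phi^n},\qquad L(\phi)=-\log\int_Me^{-\phi},\qquad \mu_\phi=e^{L(\phi)-\phi}=e^{h_\phi}\MA(\phi).$$
The last equation defines the Ricci potential $h_\phi$, and $\Ric(\omega_\phi)-\omega_\phi=\ddb h_\phi$. The $H$-functional and its infimum are
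$$H(\phi)=\int_Mh_\phi\,\mu_\phi\ge0,\qquad H_*=\inf_{\mathcal H}H.$$

Fix a set $\mathcal B$ of K\"ahler metrics in $2\pi c_1(M,J)$ such that the structures $(J,\omega)$, $\omega\in\mathcal B$, are precompact in $C^\infty$ modulo diffeomorphisms. In the applications $\mathcal B$ is a segment or a convergent sequence. Let $\mathcal F$ be the set of $\phi\in\mathcal H$ for which $\omega_\phi$ lies on a flow \eqref{flow} starting in $\mathcal B$. By the estimates of Perelman \cite{ST} and Zhang \cite{Zh}, the Sobolev constants of these metrics are uniformly bounded, and
\begin{align}\label{perelman}
|h_\phi|+|\Delta h_\phi|\le\kappa,\qquad\phi\in\mathcal F,
\end{align}
for some constant $\kappa$. We lift \eqref{flow} to $\mathcal F$ by
\begin{align}\label{lift}
\dot\phi_t=-h_{\phi_t}-\kappa .
\end{align}
The constant is chosen to make $\dot\phi_t\le0$. Along \eqref{lift} we have $\dot h=\Delta h+h-H$, and
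\begin{align}\label{evolution}
\dot L=-H-\kappa,\qquad \dot H=-\langle(\square-1)(h-H),h-H\rangle .
\end{align}
Here $\square=\bar\partial^*\bar\partial$, and both the adjoint and the inner product are taken with respect to $\mu_\phi$. The weighted Bochner formula \cite{Fu} reads
\begin{align}\label{bochner}
\|\bar\nabla\bar\nabla u\|^2=\langle\square(\square-1)u,u\rangle .
\end{align}
So the nonzero eigenvalues of $\square$ are at least $1$, and $H$ is nonincreasing along the flow.

Let $l$ be a sufficiently divisible integer, depending on $\mathcal B$, and let $E=H^0(M,-lK_M)$. For $s\in E$ write $|s|^2_\phi=|s|^2e^{-l\phi}$ and $\|s\|^2_\phi=\int_M|s|_\phi^2\,\MA(\phi)$. The letter $C$ denotes constants depending only on $\mathcal B$ and $l$. Moser iteration and \eqref{perelman} give, on $\mathcal F$,
\begin{align}\label{moser}
\sup_M|s|_\phi\le C\|s\|_\phi,\qquad\Big|\frac d{dt}\log\|s\|_{\phi_t}\Big|\le C .
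\end{align}
Fix a Hermitian norm $|\cdot|$ on $E$, and let $G={\rm GL}(E)$ and $U={\rm U}(E)$. A \emph{frame} for $\phi$ is an element $g\in G$ with $\|s\|_\phi=|gs|$ for all $s$. We regard $M$ as a submanifold of $\mathbb P(E^*)$. Then $gM$ is the image of $M$ under the embedding by an orthonormal basis for $\|\cdot\|_\phi$.

The following is the compactness theorem of Chen-Wang \cite[Theorems 1.2--1.5 and 6.9]{CW}. See also the summary in \cite[Section 3.2]{CSW}, and \cite{WZ1} for the formulation with potentials.

\begin{theo}\label{compact}
Let $\phi^j\in\mathcal F$, with frames $g_j$, and let $\phi^j_\tau$ be the solution of \eqref{lift} starting at $\phi^j$. After passing to a subsequence:
\begin{enumerate}
\item The cycles $g_jM$ converge to a $\mathbb Q$-Fano variety $X\subset\mathbb P(E^*)$, embedded by the complete linear system $|-lK_X|$. Thus $E=H^0(X,-lK_X)$.
\item For bounded $\tau\ge0$, the metrics $l\phi^j_\tau$ on $\mathcal O(1)|_{g_jM}$ differ from the Fubini-Study metric by uniformly bounded functions. They converge smoothly on compact subsets of $\Reg(X)\times[0,\infty)$ to metrics $l\phi^\infty_\tau$, and $\omega^\infty_\tau=\ddb\phi^\infty_\tau$ is K\"ahler on $\Reg(X)$.
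\item $(M,\omega_{\phi^j})$ converges in the Gromov-Hausdorff sense to the completion of $(\Reg(X),\omega^\infty_0)$.
\end{enumerate}
The limit $(X,\omega_0^\infty)$ is unchanged if $l$ is replaced by a multiple.
\end{theo}

If the $\phi^j$ are reached from $\mathcal B$ in bounded time, this is just the continuous dependence of the flow on its initial data, and $X$ is the smooth limit of $(M,J)$.

A \emph{singular KR soliton} on a $\mathbb Q$-Fano variety $X$ is the curvature $\omega$ of a bounded psh metric on $-K_X$ which is K\"ahler on $\Reg(X)$ and satisfies $\Ric(\omega)-\omega=\mathcal L_\xi\omega$ there, for a holomorphic vector field $\xi$. Let $\Aut(X,\xi)$ be the group of automorphisms preserving $\xi$. Automorphisms always act on $-K_X$ by their canonical lifts. The next result is due to Berman-Witt Nystr\"om \cite[Section 1.3 and Theorem 3.6]{BW}, and to Tian-Zhu \cite{TZ1} in the smooth case; see also \cite{HL2}.

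\begin{theo}\label{bw}
Let $(\omega,\xi)$ be a singular KR soliton on $X$. Then ${\rm Im}\,\xi$ generates a compact torus $\mathbb T\subset\Aut(X)$ which preserves the potential of $\omega$. Moreover:
\begin{enumerate}
\item Given $\xi$, the soliton $\omega$ is unique modulo $\Aut_0(X,\xi)$.
\item $\Aut_0(X,\xi)$ is reductive.
\item The modified Futaki invariant vanishes. Thus the element of ${\rm Lie}(\mathbb T)$ corresponding to $\xi$ is the unique critical point of the strictly convex function
$$\zeta\mapsto\lim_{m\to\infty}\frac1{h^0(X,-mK_X)}\sum_\alpha e^{\langle\alpha,\zeta\rangle/m},$$
where $m$ is divisible and $\alpha$ runs over the weights of $\mathbb T$ on $H^0(X,-mK_X)$, with multiplicity.
\end{enumerate}
\end{theo}

\subsection{Limits of minimizing sequences}

Let $v$ be the Chow form of $M\subset\mathbb P(E^*)$. It lies in a rational representation $V$ of $G$, on which we fix a $U$-invariant Hermitian norm. Let $\phi\in\mathcal F$ have frame $g$, and let $\phi_1$ be its image under \eqref{lift} after time $1$. There is a unique Hermitian $A$ such that $e^Ag$ is a frame for $\phi_1$. The class
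$$q(\phi)=[\,g[v],A\,]\ \in\ \mathcal P=\big(\mathbb P(V)\times{\rm Herm}(E)\big)/U$$
does not depend on $g$ and is continuous in $\phi$. By \eqref{moser}, $q(\mathcal F)$ is relatively compact.

We call a sequence $\phi^j\in\mathcal F$ \emph{minimizing} if $H(\phi^j)\to H_*$. Let $\mathcal C\subset\mathcal P$ be the set of limits of $q(\phi^j)$ along minimizing sequences.

\begin{lem}\label{soliton}
Suppose that the sequence in Theorem \ref{compact} is minimizing. Then $\omega_0^\infty$ is a singular KR soliton, with vector field $\xi$, say. Let $\sigma_\tau$ be the flow of $-{\rm Re}\,\xi$, and define an operator $A$ on $E=H^0(X,-lK_X)$ by
\begin{align}\label{A}
e^{\tau A}=e^{l(H_*+\kappa)\tau/2}\,(\sigma_\tau)_* .
\end{align}
Then $A$ is Hermitian, and
\begin{align}\label{norms}
\lim_{j\to\infty}\|g_j^{-1}z\|_{\phi^j_\tau}=\|z\|_{\phi^\infty_\tau}=|e^{\tau A}z|,\qquad z\in E,\ \tau\ge0 .
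\end{align}
In particular, the pairs $(g_j[v],A_j)$ defining $q(\phi^j)$ converge to $(x,A)$, where $x$ is the Chow point of $X$.
\end{lem}

\begin{proof}
We have $\int_0^\infty|\dot H(\phi^j_\tau)|\,d\tau\le H(\phi^j)-H_*\to0$. So along a subsequence $\dot H(\phi^j_\tau)\to0$ for almost every $\tau$. Write $h-H=u'+u''$, where $u'$ and $u''$ belong to the parts of the spectrum of $\square$ in $[1,2]$ and $(2,\infty)$. By \eqref{evolution} and \eqref{bochner},
$$\|\bar\nabla\bar\nabla u'\|^2\le2|\dot H|,\qquad\|u''\|^2\le|\dot H|.$$
Hence the limit $h=-\dot\phi^\infty_\tau-\kappa$ satisfies $\bar\nabla\bar\nabla h=0$ on $\Reg(X)$ in the sense of distributions, for almost every $\tau$. By smoothness, $\xi=\nabla^{1,0}h$ is holomorphic for every $\tau$. Differentiating $\omega_{i\bar k}\xi^i=h_{\bar k}$ in $\tau$ gives
$$\omega_{i\bar k}\dot\xi^i=\xi^ih_{i\bar k}+(\Delta h+h)_{\bar k}=\xi^i(h_{i\bar k}-R_{i\bar k}+\omega_{i\bar k})=0 .$$
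So $\xi$ is independent of $\tau$. It extends to $X$ by normality. Since $\mathcal L_\xi\omega^\infty_\tau=\ddb h=-\partial_\tau\omega_\tau^\infty$, the metric $\omega_0^\infty$ is a soliton and $\omega^\infty_\tau=\sigma_\tau^*\omega^\infty_0$.

The limit potentials are bounded, so $\Reg(X)$ has full volume. Thus integrals of uniformly bounded, locally convergent functions pass to the limit. This gives the first equality in \eqref{norms}, as well as $\int e^h\MA(\phi^\infty_\tau)=1$ and $\int he^h\MA(\phi^\infty_\tau)=H_*$.

Pluriharmonic functions on $\Reg(X)$ are constant, because $X$ is normal and compact. Therefore $e^h\MA(\phi_\tau^\infty)=\mu_{\phi^\infty_\tau}$, and $\phi^\infty_\tau-\sigma_\tau^*\phi^\infty_0$ is constant on $X$. Now $L$ is invariant under automorphisms, and $\frac d{d\tau}L(\phi^\infty_\tau)=-H_*-\kappa$. Hence
$$\phi^\infty_\tau=\sigma_\tau^*\phi^\infty_0-(H_*+\kappa)\tau .$$
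As $\|z\|_{\phi_0^\infty}=|z|$, this is the second equality in \eqref{norms}. Finally, ${\rm Im}\,\xi$ preserves $\phi_0^\infty$, so it acts on $E$ by a skew-Hermitian operator. Thus $A$ is Hermitian.
\end{proof}

Write $G_A$ for the centralizer of $A$ in $G$.

\begin{cor}\label{properties}
Let $[x,A]\in\mathcal C$.
\begin{enumerate}
\item The line $x$ is an eigenline of $A$, and its stabilizer in $G_A$ has reductive identity component.
\item Two points of $\mathcal C$ coincide if and only if their solitons are isomorphic. This is the case for $[x,A]$ and $[y,A]\in\mathcal C$ whenever $y\in G_Ax$.
\item Only countably many spectra of $A$ occur on $\mathcal C$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{A}, $e^{\tau A}$ preserves $X$, and the stabilizer is $\mathbb C^*\times\Aut(X,\xi)$. Apply Theorem \ref{bw}(2).

(2) An element of $G_A$ taking $x$ to $y$ is an isomorphism of varieties which matches the soliton vector fields. By Theorem \ref{bw}(1), the solitons are then isomorphic. In particular, a point of $\mathcal C$ determines its soliton. Conversely, an isomorphism of solitons matches the potentials up to a constant. By \eqref{norms} and \eqref{A}, the map it induces on $E$ is a multiple of a unitary map which takes one pair to the other.

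(3) Identify $\mathbb T$ with $(S^1)^r$ and choose a basis of $E$ of weight vectors. For large $m$, the monomials of degree $m$ outside the lexicographic initial ideal of $X$ form a basis of weight vectors of $H^0(X,-mlK_X)$. By Theorem \ref{bw}(3) and \eqref{A}, the spectrum of $A$ is therefore determined by finitely many vectors in $\mathbb Z^r$ and one monomial ideal. There are countably many such data.
\end{proof}

\section{Convexity and growth of holomorphic sections}

In this section, we prove the main estimate. Everything takes place on $M$, and Theorem \ref{compact} is not used.

Let $\overline{\mathcal H}$ be the space of continuous psh metrics on $-K_M$, which is the uniform closure of $\mathcal H$. The geodesic $(\gamma_t)_{0\le t\le T}$ between two of its elements is the upper envelope of all psh metrics over $M\times\{0<{\rm Re}\,t<T\}$ which are independent of ${\rm Im}\,t$ and lie below the given elements at the two ends. It stays in $\overline{\mathcal H}$. For $p\ge1$, let $d_p$ be the length metric on $\mathcal H$ defined by the norms $(\int_M|\dot\phi|^p\MA(\phi))^{1/p}$. It satisfies $d_p(\psi,\chi)\le\sup|\psi-\chi|$, so it extends to $\overline{\mathcal H}$. We use the following facts.

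\begin{enumerate}
\item[(G1)] If the ends lie in $\mathcal H$, then $\gamma$ is $C^1$ on $M\times[0,T]$ \cite{Ch}, and $d_p(\gamma_0,\gamma_t)^p=t^p\int_M|\dot\gamma_0|^p\MA(\gamma_0)$ \cite{Da}.
\item[(G2)] $\int_M|\psi-\chi|\,\MA(\psi)\le Cd_2(\psi,\chi)$ \cite{Da}.
\item[(G3)] If $\eta$ is the midpoint of the geodesic from $\chi$ to $\chi'$, then
$$d_p(\psi,\eta)^p\le\tfrac12d_p(\psi,\chi)^p+\tfrac12d_p(\psi,\chi')^p .$$
For $p=2$, one may subtract $\frac14d_2(\chi,\chi')^2$ from the right side. See \cite[Proposition 5.1]{BDL} for $p=1$ and \cite[Theorem 3.3]{DL} for $p>1$.
\item[(G4)] $L$ is convex along geodesics \cite{Be}.
\end{enumerate}

For $t>0$ we combine the distances into
$$S_t(\psi,\chi)=1+\sum_{p=1}^\infty\frac1{p!}\Big(\frac{d_p(\psi,\chi)}t\Big)^p .$$
Part (3) of the next lemma is a theorem of Dervan-Sz\'ekelyhidi \cite{DeS}.

\begin{lem}\label{action}
Let $\psi\in\mathcal H$, and let $\phi_t$ be a solution of \eqref{lift} in $\mathcal F$.
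\begin{enumerate}
\item For every $\chi\in\overline{\mathcal H}$ and $t>0$,
$$\frac{L(\psi)-L(\chi)}t\le H(\psi)+\log S_t(\psi,\chi).$$
\item $S_t(\phi_0,\phi_t)\le e^\kappa$ for all $t>0$, and $S_t(\psi,\phi_t)\le e^\kappa+o(1)$ as $t\to\infty$.
\item $H(\phi_t)$ decreases to $H_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By uniform approximation we may assume $\chi\in\mathcal H$. Let $\gamma$ be the geodesic from $\psi$ to $\chi$ on $[0,t]$. By (G1), $S_t(\psi,\chi)=\int e^{|\dot\gamma_0|}\MA(\psi)$. By (G4) and Jensen's inequality,
$$\frac{L(\psi)-L(\chi)}t-H(\psi)\le\int_M(-\dot\gamma_0-h_\psi)\,\mu_\psi\le\log\int_Me^{-\dot\gamma_0}\MA(\psi)\le\log S_t(\psi,\chi).$$

(2) Put $a_p=d_p(\phi_0,\phi_t)/t$. The flow is a path from $\phi_0$ to $\phi_t$ with $|\dot\phi|=h+\kappa\le2\kappa$. So $a_p\le2\kappa$, and by H\"older's inequality
$$a_p^p\le\frac1t\int_0^t\!\int_M(h_{\phi_\tau}+\kappa)^p\,\MA(\phi_\tau)\,d\tau .$$
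Divide by $p!$ and sum. Since $\int e^h\MA=1$, we get the first claim. Replacing $\phi_0$ by $\psi$ increases each $a_p$ by at most $b=\sup|\psi-\phi_0|/t$. It therefore increases $S_t$ by at most $e^{2\kappa}(e^b-1)$.

(3) Take $\chi=\phi_t$ in (1) and let $t\to\infty$. By \eqref{evolution} and (2), $\lim H(\phi_t)+\kappa\le H(\psi)+\kappa$. This holds for every $\psi\in\mathcal H$.
\end{proof}

Now fix one solution $\phi_t$ in $\mathcal F$, which we call the \emph{reference flow}. For $t\ge1$, let $e^{tB_t}$ be the frame of $\phi_t$ with $B_t$ Hermitian. By \eqref{moser}, $B_t$ is bounded. Choose integers $T_k\to\infty$ such that
$$B_{T_k}\longrightarrow\Lambda .$$
For $a\in\mathbb R$, let $E_{\le a}$ be the sum of the eigenspaces of $\Lambda$ with eigenvalue at most $a$.

\begin{prop}\label{growth}
Let $\psi_t$ be any solution of \eqref{lift} in $\mathcal F$, and put $\epsilon=H(\psi_0)-H_*$. Then
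$$\|s\|_{\psi_t}\le Ce^{(a+C\sqrt\epsilon)t}\|s\|_{\psi_0},\qquad s\in E_{\le a},\ t\ge0 .$$
\end{prop}

\begin{proof}
Fix $t>0$. Let $\gamma^k$ be the geodesic from $\psi_0$ to $\phi_{T_k}$ on $[0,T_k]$, and put $\chi_k=\gamma^k_t$. Below, $o(1)$ refers to $k\to\infty$.

\emph{Step 1: the flow is close to the geodesic.} Both $\chi=\psi_t$ and $\chi=\chi_k$ satisfy
$$\frac{L(\psi_0)-L(\chi)}t\ge H_*+\kappa-o(1),\qquad S_t(\psi_0,\chi)\le e^\kappa+o(1).$$
For $\psi_t$, this follows from \eqref{evolution} and Lemma \ref{action}(2). For $\chi_k$, it follows from the same two facts for the reference flow, because (G4) and (G1) give
$$\frac{L(\psi_0)-L(\chi_k)}t\ge\frac{L(\psi_0)-L(\phi_{T_k})}{T_k},\qquad S_t(\psi_0,\chi_k)=S_{T_k}(\psi_0,\phi_{T_k}).$$
By (G4) and (G3), the midpoint $\eta$ of $\psi_t$ and $\chi_k$ then satisfies
$$\frac{L(\psi_0)-L(\eta)}t\ge H_*+\kappa-o(1),\qquad S_t(\psi_0,\eta)\le e^\kappa-\frac{d_2(\psi_t,\chi_k)^2}{8t^2}+o(1).$$
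The first inequality and Lemma \ref{action}(1) give $S_t(\psi_0,\eta)\ge e^{\kappa-\epsilon}-o(1)$. Comparing with the second, we obtain
\begin{align}\label{close}
d_2(\psi_t,\chi_k)^2\le8e^\kappa\epsilon t^2+o(1).
\end{align}

\emph{Step 2: growth along the geodesic.} For $0\ne s\in E$, put $f(\tau)=\frac2l\log\sup_M|s|_{\gamma^k_\tau}$. The metric
$$\frac1l\log|s|^2-\Big(1-\frac\tau{T_k}\Big)f(0)-\frac\tau{T_k}f(T_k)$$
is psh and lies below $\gamma^k$ at both ends. So it lies below $\gamma^k_\tau$ for all $\tau$. At $\tau=t$ this says
$$\sup_M|s|_{\chi_k}\le\Big(\sup_M|s|_{\psi_0}\Big)^{1-t/T_k}\Big(\sup_M|s|_{\phi_{T_k}}\Big)^{t/T_k}.$$
Now let $0\ne s\in E_{\le a}$. Since $B_{T_k}\to\Lambda$, the spectral projections of $B_{T_k}$ give sections $s_k\to s$ with $\|s_k\|_{\phi_{T_k}}\le e^{(a+o(1))T_k}$. Applying the last inequality to $s_k$ and using \eqref{moser}, we get
\begin{align}\label{along}
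\limsup_{k\to\infty}\ \sup_M|s_k|_{\chi_k}\le Ce^{at}\|s\|_{\psi_0}.
\end{align}

\emph{Step 3: return to the flow.} By \eqref{moser}, the probability measure $\nu=\|s_k\|_{\psi_t}^{-2}\,|s_k|^2_{\psi_t}\MA(\psi_t)$ is at most $C\,\MA(\psi_t)$. Jensen's inequality and (G2) give
$$\frac{\sup_M|s_k|^2_{\chi_k}}{\|s_k\|^2_{\psi_t}}\ge\int_Me^{l(\psi_t-\chi_k)}\,d\nu\ge\exp\Big(-l\int_M|\psi_t-\chi_k|\,d\nu\Big)\ge e^{-Cd_2(\psi_t,\chi_k)}.$$
The proposition follows from \eqref{close} and \eqref{along} by letting $k\to\infty$.
\end{proof}

\section{A slice lemma and uniqueness of the limit}

We first prove the small part of Luna's slice theorem that we need (cf.\ \cite{Do} and \cite[Theorem 2.12]{CSW}).

\begin{lem}\label{slice}
Let $V$ be a rational representation of a linear algebraic group $\Gamma$, and let $O\subset\mathbb P(V)$ be an orbit. Suppose that $y_k\in\overline O$ converge to $x$, that $\dim\Gamma y_k\le\dim\Gamma x$, and that the identity component $R$ of the stabilizer of $x$ is reductive. Then $y_k\in\Gamma x$ for large $k$.
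\end{lem}

\begin{proof}
Choose an $R$-invariant hyperplane in $\mathbb P(V)$ which misses $x$. Its complement is a vector space $W$ with origin $x$, on which $R$ acts linearly. Write $W=T_x(\Gamma x)\oplus N$ with $N$ invariant under $R$. Write also ${\rm Lie}(\Gamma)=\mathfrak r\oplus\mathfrak m$, where $\mathfrak r={\rm Lie}(R)$.

Let $N^\circ$ be the set of $y\in N$ for which the map $\mathfrak m\oplus N\to T_yW=W$, $(b,z)\mapsto b\cdot y+z$, is an isomorphism. It is Zariski open in $N$ and contains $x$. Since $\mathfrak r\cdot y\subset N$, for $y\in N^\circ$ we have
\begin{align}\label{tangent}
T_y(\Gamma y)\cap N=\mathfrak r\cdot y,\qquad\dim\Gamma y=\dim\Gamma x+\dim\mathfrak r\cdot y .
\end{align}
Thus the transverse intersection $O\cap N^\circ$ is a smooth variety with tangent spaces $\mathfrak r\cdot y$. These are annihilated by the $R$-equivariant linear projection $\pi:N\to N^R$ onto the fixed vectors. So $\pi$ is constant on each component, and $\pi(O\cap N^\circ)$ is finite.

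The map $\mathfrak m\times N\to\mathbb P(V)$, $(b,y)\mapsto e^by$, is a local biholomorphism at $(0,x)$. Moving $y_k$ within its orbit, we may therefore assume that $y_k\in N^\circ$ and that $y_k$ lies in the closure of $O\cap N^\circ$. By \eqref{tangent} and the hypothesis on dimensions, $\mathfrak r\cdot y_k=0$. Hence $y_k=\pi(y_k)$ lies in the finite set $\pi(O\cap N^\circ)$. As $y_k\to x$, we get $y_k=x$ for large $k$.
\end{proof}

Combining this with Proposition \ref{growth}, we obtain the following.

\begin{prop}\label{point}
Let $\mathcal C'\subset\mathcal C$ be connected. Suppose that, for one solution $\phi_t$ in $\mathcal F$, it contains all limit points of $q(\phi_t)$ as $t\to\infty$. Then $\mathcal C'$ is a single point.
\end{prop}

\begin{proof}
Take $\phi_t$ as the reference flow, with $B_t$, $T_k$ and $\Lambda$ as in Section 2. Put $\Gamma=G_\Lambda$.

\emph{Step 1: two constants.} Consider the continuous functions $\tr A$ and $w=\log(|e^A\hat x|/|\hat x|)$ of $[x,A]\in\mathcal P$, where $\hat x$ spans the line $x$. On $\mathcal C$, the number $w$ is an eigenvalue of $A$ on $V$, hence an integral combination of its eigenvalues on $E$. By Corollary \ref{properties}(3), both functions take countably many values on $\mathcal C$. So they are constant on $\mathcal C'$, say equal to $\theta$ and $w_0$.

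Put $g_t=e^{tB_t}$. The values of the two functions at $q(\phi_t)$ are
$$\log\det g_{t+1}-\log\det g_t\qquad\text{and}\qquad\log|g_{t+1}v|-\log|g_tv| ,$$
and these tend to $\theta$ and $w_0$. Averaging over $t=1,\dots,T_k-1$, we get
\begin{align}\label{constants}
\tr\Lambda=\theta,\qquad\lim_{k\to\infty}\frac1{T_k}\log|e^{T_kB_{T_k}}v|=w_0 .
\end{align}
It follows that $v$ has no component in an eigenspace of $\Lambda$ with eigenvalue $w'>w_0$. Otherwise its projection to the eigenspaces of $B_{T_k}$ with eigenvalues near $w'$ would stay away from zero, and the limit in \eqref{constants} would be at least $w'$. Let ${\rm pr}$ be the orthogonal projection of $V$ onto $\ker(\Lambda-w_0)$, and put $\bar v={\rm pr}(v)$.

\emph{Step 2: each point of $\mathcal C'$ has the form $[x,\Lambda]$ with $x\in\overline{\Gamma[\bar v]}$.} Write the point as $\lim q(\psi^j)$ for a minimizing sequence $\psi^j$. By the Gram-Schmidt process, $\psi^j$ has a frame $p_j$ which preserves every $E_{\le a}$. Pass to a subsequence as in Lemma \ref{soliton}, and let $(x,A)$ be the limit pair. For $z\in E_{\le a}$, apply Proposition \ref{growth} to the flow starting at $\psi^j$ and to $s=p_j^{-1}z$. Letting $j\to\infty$ and using \eqref{norms}, we find
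$$|e^{\tau A}z|\le Ce^{a\tau}|z|,\qquad\tau\ge0 .$$
So, for every $a$, the space $E_{\le a}$ lies in the sum of the eigenspaces of $A$ with eigenvalue at most $a$. In particular, the $i$-th eigenvalue of $A$ is at most that of $\Lambda$. But $\tr A=\theta=\tr\Lambda$. Hence the eigenvalues agree and the inclusions are equalities. Both operators are Hermitian, so $A=\Lambda$.

Since $p_j$ preserves the flag, $\bar p_j=\lim_{\tau\to\infty}e^{\tau\Lambda}p_je^{-\tau\Lambda}$ exists and lies in $\Gamma$. By Step 1,
$$\lim_{\tau\to\infty}e^{-\tau w_0}e^{\tau\Lambda}p_jv=\bar p_j\bar v,\qquad\text{so}\qquad{\rm pr}(p_jv)=\bar p_j\bar v .$$
Now $[p_jv]\to x$, and the line $x$ lies in $\ker(\Lambda-w_0)$. Therefore $\bar v\ne0$ and $\bar p_j[\bar v]\to x$.

\emph{Step 3: conclusion.} Among the representatives $(x,\Lambda)$ given by Step 2, choose one with $\dim\Gamma x$ maximal. Suppose that $\mathcal C'$ has more than one point. Being connected, it then contains points $[y_k,\Lambda]\ne[x,\Lambda]$ converging to $[x,\Lambda]$, with $y_k\in\overline{\Gamma[\bar v]}$. After passing to a subsequence and applying an element of $U\cap\Gamma$, we have $y_k\to x$. By Corollary \ref{properties}(1) and Lemma \ref{slice}, $y_k\in\Gamma x$ for large $k$. Then $[y_k,\Lambda]=[x,\Lambda]$ by Corollary \ref{properties}(2), a contradiction.
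\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{jump}}

\begin{proof}[Proof of Theorem \ref{main}]
Given two initial metrics, let $\mathcal B$ be the segment joining them. Let $\phi^r_t$, $r\in[0,1]$, be the corresponding solutions of \eqref{lift}, chosen to depend continuously on $r$. By Lemma \ref{action}(3), $H(\phi^r_t)$ decreases to $H_*$ for each $r$. By Dini's theorem, the convergence is uniform in $r$. Hence
$$\mathcal C'=\bigcap_{T>0}\overline{\{q(\phi^r_t)\mid r\in[0,1],\ t\ge T\}}$$
is contained in $\mathcal C$. It is a decreasing intersection of compact connected sets, so it is connected. By Proposition \ref{point}, it is one point.

By Corollary \ref{properties}(2), all sequential limits of the two flows are thus isomorphic to one soliton $(X,\omega_X)$. The two initial metrics were arbitrary, so this soliton depends only on $(M,J)$. By Theorem \ref{compact}, every sequence $t_i\to\infty$ has a subsequence along which the flow converges to $(X,\omega_X)$ in both of the stated senses. Therefore the whole flow converges.
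\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
The class of $\omega'$ is $2\pi c_1(M',J')$, so $\omega_{KR}=\omega'+\ddb f$ for some smooth $f$. Replace $\omega_i$ by $\omega_i+\ddb(f\circ\Psi_i^{-1})$, which is K\"ahler for large $i$. Then $\Psi_i^*\omega_i\to\omega_{KR}$, and so $H(\omega_i)\to H(\omega_{KR})$. By \eqref{max} and Lemma \ref{entropy} below,
$$n-H(\omega_{KR})\ge\lambda(\omega_{KR})=n-H_* .$$
Thus $H(\omega_i)\to H_*$.

Take $\mathcal B=\{\omega_i\}$, and let $\phi^i_t$ be the corresponding solutions of \eqref{lift}. By Theorem \ref{main} and Corollary \ref{properties}(2), all the paths $q(\phi^i_t)$ converge as $t\to\infty$ to the same point $c$, whose soliton is $(X,\omega_X)$. So the compact sets
$$\mathcal C_k=\overline{\{q(\phi^i_t)\mid i\ge k,\ t\ge0\}}$$
are connected and contain $c$. The same is true of their intersection $\mathcal C'$. Since $H(\phi^i_t)\le H(\omega_i)\to H_*$, we have $\mathcal C'\subset\mathcal C$. Proposition \ref{point} gives $\mathcal C'=\{c\}$.

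On the other hand, $\mathcal C'$ contains a limit point of $q(\phi^i_0)$, and the soliton of that point is $(M',J',\omega_{KR})$. Hence $(X,\omega_X)\cong(M',J',\omega_{KR})$. In particular $X$ is smooth, so the convergence in Theorem \ref{main} is globally smooth.
\end{proof}

Corollary \ref{orbit} follows, since both solitons are isomorphic to $(X,\omega_X)$.

\section{Appendix: Perelman's entropy and the $H$-functional}

Up to normalizing constants, which do not affect \eqref{max}, Perelman's entropy $\lambda(\omega_\phi)$ is the infimum of
$$\mathcal W(f)=\int_M({\rm tr}_{\omega_\phi}\Ric(\omega_\phi)+|\bar\partial f|^2+f)\,e^{-f}\MA(\phi)\qquad\text{subject to}\qquad\int_Me^{-f}\MA(\phi)=1 .$$
The following relation is known \cite{TZZZ,DeS}. We include a proof, along the lines of \cite{TZ2,TZZZ}.

\begin{lem}\label{entropy}
On any Fano manifold, $\lambda\le n-H$ and $\sup\lambda=n-H_*$.
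\end{lem}

\begin{proof}
Put $u=f+h$, so that $e^{-f}\MA=e^{-u}\mu$. The scalar curvature is $n+\Delta h$, and integration by parts gives
\begin{align}\label{W}
\mathcal W(f)=\int_M(n+\Delta u+u-h)\,e^{-u}\mu .
\end{align}
Taking $u=0$ proves that $\lambda\le n-H$.

Along a flow, $\lambda(\omega_t)$ increases to a finite limit $\lambda_\infty$ \cite{Pe}. Take a minimizer $f$ at time $k+1$, and evolve $e^{-f}$ backwards by the conjugate heat equation. Perelman's monotonicity formula gives $\frac d{dt}\mathcal W\ge\int|\ddb u|^2e^{-u}\mu$. The increase of $\mathcal W$ over $[k,k+1]$ is at most $\lambda(\omega_{k+1})-\lambda(\omega_k)$, which tends to $0$. So at suitable times $t_k\in[k,k+1]$,
$$\mathcal W(f)\le\lambda_\infty,\qquad\int_M|\Delta u|\,e^{-u}\mu\to0 .$$
Put $\rho=e^{-u/2}$ at these times. Then $\int\rho^2\mu=1$, and by \eqref{perelman}
$$4\int_M|\bar\partial\rho|^2\,\MA=\int_M\Delta u\,e^{-u}\,\MA\to0 .$$
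By the Poincar\'e inequality contained in \eqref{bochner} and the uniform Sobolev inequality, $\|\rho-1\|_{L^p(\mu)}\to0$ for some $p>2$. Hence $\int ue^{-u}\mu=-\int\rho^2\log\rho^2\,\mu\to0$ and $\int he^{-u}\mu-H\to0$. By \eqref{W} and Lemma \ref{action}(3), $\mathcal W(f)\to n-H_*$. Thus $\sup\lambda\ge\lambda_\infty\ge n-H_*$.
\end{proof}

\end{document}
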